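# A short proof of the exponential rank bound for random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $n\times n$ matrix with independent real entries, none of which takes any single value with probability more than $b<1$. Polavarapu proved that $\mathbb P(\operatorname{rank}A\le n-k)\le e^{-c(b)nk}$ for all $1\le k\le n$. We give a short, self-contained proof. A parity argument compares one random column with a lazier one, and one step of Gaussian elimination then gives a three-term recurrence in $n$ and $k$. All $k$ are treated at once, so the Kahn–Komlós–Szemerédi singularity theorem is a consequence of the proof and not an input.

## 1. Introduction

Fix $b\in(0,1)$. Call a real random vector or matrix *admissible* if its entries are independent and each entry takes any given value with probability at most $b$. The entries need not be identically distributed, and no moments are assumed.

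**Theorem** (Polavarapu [14, Theorem 1.1]). *There is $c=c(b)>0$ such that, for all $1\le k\le n$, every admissible $n\times n$ matrix $A$ satisfies*
$$\mathbb P(\operatorname{rank}A\le n-k)\le e^{-cnk}.$$

### Previous results

Komlós [10] showed that a random Bernoulli matrix is singular with probability $o(1)$. For random signs, Kahn, Komlós and Szemerédi [9] proved an exponential bound, Tao and Vu [16] simplified the argument, and Tikhomirov [17] found the sharp exponential rate. For general entries, the case $k=1$ is due to Bourgain, Vu and Wood [2], with a different proof by Hunter, Kwan and Sauermann [6].

For larger corank, Jain, Sah and Sawhney [8] found the sharp rate for Bernoulli entries and fixed $k$. Rudelson [15] proved the bound $e^{-cnk}$ for i.i.d. subgaussian entries and $k\le c\sqrt n$. Hunter, Kwan, Sauermann and Sawhney [7] proved it for random signs and all $k$, and Polavarapu [14] extended their method to obtain the Theorem. The later results of Liang, Yu and Yu on symmetric matrices and regular digraphs [11, 12] use the Theorem as an input.

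To our knowledge, the argument of [7, 14] is the only previous proof. It has three parts.

1. A relative anticoncentration inequality is proved for subspaces of large codimension. This uses Fourier level sets and a sumset doubling inequality on the torus, which rests on Raikov's inequality, compressions and the Brunn–Minkowski inequality.
2. Subspaces are divided into thin and thick ones, and the thick ones are counted using about $n/2$ auxiliary vectors. In [14] this also requires Maclaurin's inequality and a comparison of measures on the Grassmannian.
3. These steps work only for large $k$. For bounded $k$ the exponential singularity theorem is quoted.

### What is new

The contribution of this paper is the proof, which has two new ingredients.

* **A parity argument replaces part 1** (Lemma 3). We compare a Bernoulli vector with $Z'+2Z$, where $Z$ and $Z'$ are independent lazy vectors, and reduce modulo 2. This proves the inequality of [14, Proposition 3.1] in every codimension, with explicit constants.
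* **One recurrence replaces parts 2 and 3** (Lemma 5). We exchange a single column for a lazy one and pivot on it. No subspaces are classified or counted.

We use no outside result beyond elementary linear algebra and probability. The proof also gives the explicit bound
$$\mathbb P(\operatorname{rank}A\le n-k)\le K(b)\,e^{-(1-b)^2nk/800}.\tag{1}$$

Several ideas are borrowed. Comparison with a lazy vector goes back to Halász [5] and to [9], and the goal of gaining a factor exponential in the codimension comes from [7]. Lemma 1 is Odlyzko's bound [13], and Lemma 2 is a standard Fourier comparison. The reduction in Lemma 4 is the Bernoulli decomposition of [1], used for random matrices in [3, 14]. A more involved recursion on a worst-case probability was used for $k=1$ in [6]. Dilation by 2 is combined with reduction modulo 2, in an entropy setting, by Green, Manners and Tao [4].

## 2. Comparison with a lazy vector

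Throughout, put
$$\delta=\frac{1-b}{20},\qquad \lambda=1-\delta,$$
so that $\lambda\ge\max(b,\delta)$. Let $Z\in\{-1,0,1\}^n$ have independent coordinates with
$$\mathbb P(Z_j=0)=\lambda,\qquad \mathbb P(Z_j=1)=\mathbb P(Z_j=-1)=\delta/2 .$$
Each coordinate has characteristic function $\psi(s)=1-\delta(1-\cos s)$, which is positive. All subspaces below are linear. We begin with two standard facts.

**Lemma 1.** *Let $\mathbb F$ be $\mathbb R$ or $\mathbb F_2$. Let $U\in\mathbb F^n$ have independent coordinates, each taking any given value with probability at most $\beta$. If $V\subseteq\mathbb F^n$ is a subspace of codimension $k$, then $\mathbb P(U\in V)\le\beta^k$.*

*Proof.* By row reduction, there are $k$ coordinates which, on $V$, are determined by the other $n-k$. Condition on those other $n-k$ coordinates of $U$. ∎

**Lemma 2.** *Let $U,W$ be random vectors in $\mathbb Z^n$ with $|\mathbb E e^{i\theta\cdot U}|\le\mathbb E e^{i\theta\cdot W}$ for all $\theta\in\mathbb R^n$. Then $\mathbb P(U\in a+V)\le\mathbb P(W\in V)$ for every subspace $V\subseteq\mathbb R^n$ and every $a\in\mathbb R^n$.*

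*Proof.* If $a+V$ contains no integer point there is nothing to prove, so we may take $a\in\mathbb Z^n$. Since $V\cap\mathbb Q^n$ is a subspace of $\mathbb Q^n$, it is the kernel in $\mathbb Q^n$ of some $n\times n$ integer matrix $M$. Hence, for $x\in\mathbb Z^n$,
$$\mathbf 1_V(x)=\int_{[0,1]^n}e^{2\pi i\,t\cdot Mx}\,dt .$$
It follows that
$$\mathbb P(U-a\in V)\le\int_{[0,1]^n}\big|\mathbb E e^{2\pi i\,t\cdot MU}\big|\,dt\le\int_{[0,1]^n}\mathbb E e^{2\pi i\,t\cdot MW}\,dt=\mathbb P(W\in V).\qquad∎$$

The next lemma is the key step.

**Lemma 3.** *Let $\xi\in\{0,1\}^n$ have independent coordinates with $p_j=\mathbb P(\xi_j=1)\in[\frac{1-b}2,\frac{1+b}2]$. For every subspace $V\subseteq\mathbb R^n$ of codimension $k$ and every $a\in\mathbb R^n$,*
$$\mathbb P(\xi\in a+V)\le\lambda^k\,\mathbb P(Z\in V).$$

*Proof.* We have $p_j(1-p_j)\ge(1-b^2)/4\ge5\delta$ and $1-\cos2s\le4(1-\cos s)$. Therefore, for all real $s$,
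$$\begin{aligned}
|\mathbb E e^{is\xi_j}|=\sqrt{1-2p_j(1-p_j)(1-\cos s)}
&\le1-5\delta(1-\cos s)\\
&\le1-\delta(1-\cos s)-\delta(1-\cos 2s)\\
&\le\psi(s)\psi(2s).
\end{aligned}$$
Let $Z'$ be an independent copy of $Z$. The last expression is the characteristic function of $Z'_j+2Z_j$. Multiplying over the coordinates and applying Lemma 2 gives
$$\mathbb P(\xi\in a+V)\le\mathbb P(Z'+2Z\in V).$$

Let $\overline V\subseteq\mathbb F_2^n$ be the subspace obtained by reducing $V\cap\mathbb Z^n$ modulo 2. Integer vectors that are linearly independent modulo 2 have an odd maximal minor, so they are linearly independent over $\mathbb R$. Thus $\overline V$ has codimension at least $k$.

If $Z'+2Z\in V$, then both
$$(Z'\bmod 2)\in\overline V\qquad\text{and}\qquad Z\in-\tfrac12Z'+V .$$
The first event depends only on $Z'$, and has probability at most $\lambda^k$ by Lemma 1 over $\mathbb F_2$. Given $Z'$, the second has probability at most $\mathbb P(Z\in V)$, by Lemma 2 with $U=W=Z$; that lemma applies because $\psi>0$. Multiplying the two bounds finishes the proof. ∎

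**Lemma 4.** *For every admissible $X\in\mathbb R^n$ there is a random vector $Y\in\mathbb R^n$ with $\mathbb P(Y=0)=\lambda^n$ such that, for every subspace $V\subseteq\mathbb R^n$,*
$$\mathbb P(X\in V)\le\lambda^{\operatorname{codim}V}\,\mathbb P(Y\in V).$$

*Proof.* Let $t_j$ be the least real number with $\mathbb P(X_j\le t_j)\ge\frac{1-b}2$. Since $\mathbb P(X_j=t_j)\le b$, the number $p_j=\mathbb P(X_j>t_j)$ lies in $[\frac{1-b}2,\frac{1+b}2]$.

Let $X_j^-$ and $X_j^+$ have the laws of $X_j$ conditioned on $X_j\le t_j$ and on $X_j>t_j$, respectively, and let $\xi_j$ be Bernoulli$(p_j)$. Take all these variables and $Z$ to be independent. The matrix $D=\operatorname{diag}(X_j^+-X_j^-)$ is invertible, and $X$ has the same law as $X^-+D\xi$.

Put $Y=DZ$, so that $\mathbb P(Y=0)=\lambda^n$. Condition on $X^-$ and $X^+$, apply Lemma 3 to the subspace $D^{-1}V$ with $a=-D^{-1}X^-$, and average. ∎

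## 3. The recurrence

For $n\ge1$ and $k\ge0$, define
$$f_n(k)=\sup\big\{\mathbb P(\operatorname{rank}A\le n-k):\ A\text{ is an admissible }n\times n\text{ matrix}\big\}.$$
Thus $f_n(0)=1$, and $f_n(k)=0$ for $k>n$. The supremum is useful because adding a deterministic matrix preserves admissibility.

**Lemma 5.** *For $n\ge2$ and $1\le k\le n$,*
$$f_n(k)\le\lambda^k(2-\lambda^k)\,f_{n-1}(k)+f_{n-1}(k+1)+\lambda^{n+k}f_{n-1}(k-1).$$

*Proof.* Write an admissible $n\times n$ matrix as $A=[B\mid X]$, where $X$ is the last column. Let $V$ be the column space of $B$, and let $C$ be the $(n-1)\times(n-1)$ matrix obtained by deleting the last row of $B$. Take the vector $Y$ that Lemma 4 provides for $X$, independent of $B$. Put
$$u=\mathbb P(\operatorname{rank}B\le n-k-1),\qquad v=\mathbb P(\operatorname{rank}[B\mid Y]\le n-k).$$

*Exchanging the last column.* For any vector $x$, we have $\operatorname{rank}[B\mid x]\le n-k$ exactly when either $\operatorname{rank}B\le n-k-1$, or $\operatorname{rank}B=n-k$ and $x\in V$. Conditioning on $B$ and using Lemma 4, we get
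$$\begin{aligned}
\mathbb P(\operatorname{rank}A\le n-k)&=u+\mathbb P(\operatorname{rank}B=n-k,\ X\in V)\\
&\le u+\lambda^k\,\mathbb P(\operatorname{rank}B=n-k,\ Y\in V)\\
&=u+\lambda^k(v-u)\\
&=(1-\lambda^k)u+\lambda^kv.
\end{aligned}\tag{2}$$

*Bounding $u$.* Suppose $\operatorname{rank}B\le n-k-1$. Then either $\operatorname{rank}C\le n-k-2$, or $\operatorname{rank}C=n-k-1$ and the last row of $B$ lies in the row space of $C$. In the second case that row space has codimension $k$ in $\mathbb R^{n-1}$. Conditioning on $C$ and using Lemma 1, we get
$$u\le f_{n-1}(k+1)+\lambda^kf_{n-1}(k).\tag{3}$$

*Bounding $v$.* Condition on $Y=y$. If $y=0$, then $\operatorname{rank}[B\mid y]\le n-k$ implies $\operatorname{rank}C\le n-k$, which has probability at most $f_{n-1}(k-1)$.

If $y\ne0$, choose $r$ with $y_r\neq0$ and condition also on row $r$ of $B$. Use row $r$ to clear the other entries of the last column of $[B\mid y]$. This shows that $\operatorname{rank}[B\mid y]=1+\operatorname{rank}B'$, where
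$$B'_{ij}=B_{ij}-\frac{y_i}{y_r}B_{rj}\qquad(i\ne r,\ 1\le j\le n-1).$$
Under our conditioning the subtracted terms are constants, so $B'$ is an admissible $(n-1)\times(n-1)$ matrix. Hence $\operatorname{rank}B'\le n-1-k$ has conditional probability at most $f_{n-1}(k)$. Since $\mathbb P(Y=0)=\lambda^n$, the two cases give
$$v\le f_{n-1}(k)+\lambda^nf_{n-1}(k-1).\tag{4}$$

Substitute (3) and (4) into (2), bound the coefficient $1-\lambda^k$ of $f_{n-1}(k+1)$ by $1$, and take the supremum over $A$. ∎

## 4. Proof of the Theorem

Put $q=\sqrt{1-\delta^2}<1$. Then $\lambda\le q^2$. Since $(1-\delta)^k+(1+\delta)^k\ge2$, we also have
$$\lambda^k(2-\lambda^k)\le(1-\delta)^k(1+\delta)^k=q^{2k}.$$
Write $f_n(k)=q^{nk}g_n(k)$. For $n\ge2$ and $1\le k\le n$, Lemma 5 gives
$$\begin{aligned}
g_n(k)&\le q^k\,g_{n-1}(k)+q^{n-k-1}\,g_{n-1}(k+1)+q^{n+k+1}\,g_{n-1}(k-1)\\
&\le q\,g_{n-1}(k)+g_{n-1}(k+1)+q^n\,g_{n-1}(k-1).
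\end{aligned}\tag{5}$$
In the second line we used that $g_{n-1}(k+1)=0$ when $n-k-1<0$.

Let $\eta=(1-q)/2$, and fix $n_0\ge1$ with $q^{n_0}\le\eta^2$. Only finitely many values $g_n(k)$ with $n\le n_0$ are nonzero. So there is $K=K(b)\ge1$ such that, for every $n\le n_0$,
$$g_n(k)\le K\eta^k\qquad\text{for all }k\ge0.\tag{6}$$
We prove (6) for $n>n_0$ by induction on $n$. It is trivial for $k=0$ and for $k>n$. For $1\le k\le n$, inequality (5) and the induction hypothesis give
$$g_n(k)\le K\eta^k\left(q+\eta+\frac{q^n}{\eta}\right)\le K\eta^k(q+2\eta)=K\eta^k .$$
Therefore, for all $1\le k\le n$,
$$f_n(k)\le Kq^{nk}\le Ke^{-\delta^2nk/2},$$
which is (1).

It remains to remove the factor $K$. Choose an integer $N\ge1$ with $K\le e^{\delta^2N/4}$. If $nk\ge N$, then $f_n(k)\le e^{-\delta^2nk/4}$.

Suppose instead that $nk<N$. By Lemma 1, each column of an admissible matrix avoids the span of the preceding columns with conditional probability at least $1-b$. Hence
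$$f_n(k)\le1-(1-b)^n\le e^{-(1-b)^N}\le e^{-(1-b)^Nnk/N}.$$
The Theorem follows with $c=\min\{\delta^2/4,\ (1-b)^N/N\}$. ∎

## References

1. M. Aizenman, F. Germinet, A. Klein and S. Warzel, *On Bernoulli decompositions for random variables, concentration bounds, and spectral localization*, Probab. Theory Related Fields 143 (2009), 219–238.
2. J. Bourgain, V. Vu and P. M. Wood, *On the singularity probability of discrete random matrices*, J. Funct. Anal. 258 (2010), 559–603.
3. L. Bruneau and F. Germinet, *On the singularity of random matrices with independent entries*, Proc. Amer. Math. Soc. 137 (2009), 787–792.
4. B. Green, F. Manners and T. Tao, *Sumsets and entropy revisited*, arXiv:2306.13403.
5. G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977), 197–211.
6. Z. Hunter, M. Kwan and L. Sauermann, *Exponential anticoncentration of the permanent*, arXiv:2509.22577.
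7. Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney, *On random matrices with large corank*, arXiv:2510.12933.
8. V. Jain, A. Sah and M. Sawhney, *Rank deficiency of random matrices*, Electron. Commun. Probab. 27 (2022), article no. 14.
9. J. Kahn, J. Komlós and E. Szemerédi, *On the probability that a random ±1-matrix is singular*, J. Amer. Math. Soc. 8 (1995), 223–240.
10. J. Komlós, *On the determinant of (0,1) matrices*, Studia Sci. Math. Hungar. 2 (1967), 7–21.
11. H. Liang, K. Yu and T. Yu, *Exponential singularity and rank bounds for random symmetric matrices*, arXiv:2610.39424.
12. H. Liang, K. Yu and T. Yu, *Large corank of dense random regular digraphs*, arXiv:2610.06788.
13. A. M. Odlyzko, *On subspaces spanned by random selections of ±1 vectors*, J. Combin. Theory Ser. A 47 (1988), 124–133.
14. A. R. Polavarapu, *Exponential rank bounds for random matrices*, arXiv:2606.25204.
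15. M. Rudelson, *A large deviation inequality for the rank of a random matrix*, Ann. Probab. 52 (2024), 1992–2018.
16. T. Tao and V. Vu, *On random ±1 matrices: singularity and determinant*, Random Structures Algorithms 28 (2006), 1–23.
17. K. Tikhomirov, *Singularity of random Bernoulli matrices*, Ann. of Math. (2) 191 (2020), 593–634.
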